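\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations and Remarks}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

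\title{Inaudible Homotopy Types of Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Laplace spectrum of a compact Alexandrov space determines no non-constant homotopy invariant: any two finite connected complexes are joined by a chain of isospectral pairs and homotopy equivalences. Corresponding statements hold for closed Alexandrov spaces in every finite range of degrees, and for closed Riemannian manifolds in rational homotopy theory.
\end{abstract}

\maketitle

\section{Introduction}

The basic problem of inverse spectral geometry is to decide which properties of a space can be read off from the eigenvalues of its Laplacian. For compact Alexandrov spaces with curvature bounded below, the Laplacian was defined in \cite{KMS}. Engel and Weilandt \cite{EW} constructed isospectral examples which are not orbifolds, and pointed out that it was unknown which properties the spectrum determines in this class; further examples are due to Tadman \cite{Ta}. Weyl's law has since shown that dimension and volume are audible \cite{AHT,ZZ}. If a lower curvature bound is fixed as well, the spectrum leaves only finitely many homeomorphism types (\cite[Corollary 4.10]{AHT}, and \cite{Ha} for orbifolds).

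On the negative side, homotopy invariants have been ruled out one at a time. Isospectral manifolds can have different fundamental groups \cite{Vi,CL}, Betti numbers \cite{MR}, cohomology rings \cite{LMR,Te} or torsion in homology \cite{BP1,BP2}, and simply connected ones can have different homotopy types \cite{AYY}. The spaces $S^2\times S^1$ and $S^3$ underlie isospectral flat orbifolds \cite{RSW}. Such examples do not tell us whether some other homotopy invariant is audible. In this paper we prove that there is none.

\begin{theorem*}
\begin{enumerate}[(i)]
\item For any two finite connected CW complexes $K$ and $L$ there are compact Alexandrov spaces $X_1,X_1',\ldots,X_r,X_r'$ such that $X_j$ is isospectral to $X_j'$ for all $j$ and
\[K\simeq X_1,\qquad X_j'\simeq X_{j+1}\quad(1\le j<r),\qquad X_r'\simeq L.\]
In particular, every homotopy invariant of compact Alexandrov spaces which is determined by the spectrum is constant.
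\item For any finite connected CW complexes $K_1,\ldots,K_m$ there is a finite connected CW complex $E$ such that $K_1\times E,\ldots,K_m\times E$ are homotopy equivalent to mutually isospectral compact Alexandrov spaces.
\end{enumerate}
All these spaces can be given volume one and the same dimension $n$, for any sufficiently large $n$. One can arrange that all of them are Riemannian orbifolds, or that none is.
\end{theorem*}

The spaces in the theorem have boundary, as they must if $K$ is contractible. For closed spaces we obtain the same conclusion in any finite range of degrees.

\begin{corollary*}
Let $N\ge1$ and let $I$ be a function on finite connected CW complexes. Then $I$ is constant in each of the following cases.
\begin{enumerate}[(i)]
\item $I(K)=I(L)$ whenever some map $K\to L$ induces isomorphisms on $\pi_i$ for $i\le N$, and $I$ takes equal values on isospectral closed Alexandrov spaces.
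\item $I(K)=I(L)$ whenever some map $K\to L$ induces isomorphisms on $H^i(\,\cdot\,;\Q)$ for $i\le N$, and $I$ takes equal values on isospectral closed Riemannian manifolds.
\end{enumerate}
\end{corollary*}

Part (i) covers every property of the fundamental group, of a homotopy or homology group, or of a cohomology operation. Part (ii) concerns smooth manifolds and covers, for instance, all properties of rational cup and Massey products in a given range of degrees.

\begin{remark*}
We have no control over $n$, and we make no claim about invariants of homeomorphism type. We do not know whether the factor $E$ can be omitted. The theorem fails for the spectra on forms of all degrees, since these determine the Betti numbers of an orbifold.
\end{remark*}

The proof uses Sunada's method \cite{Su,Be} with an additional flat torus. Applied to a space of linearly independent vectors over a finite field, labelled by points of a complex $X$, the method compares $X$ with its infinite symmetric product, up to more highly connected terms. By the theorem of Dold and Thom \cite{DT}, this product depends only on the homology of $X$. Further examples remove the homology, and an induction on connectivity concludes the argument.

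\section{Alexandrov Spaces and the Laplacian}

All Alexandrov spaces in this paper are compact, connected, of finite dimension and of curvature bounded below \cite{BGP}. We call them \emph{closed} if they have empty boundary. The Laplacian is the operator associated with the Dirichlet energy and the Hausdorff measure \cite{KMS}, so the boundary condition is that of Neumann.

Let $M$ be a closed connected Riemannian manifold. For an isometry $\gamma$ of $M$ consider the function of $t>0$ given by
\[\tau_M(\gamma):=\tr(\gamma e^{-t\Delta}).\]
It depends only on the conjugacy class of $\gamma$, and $\tau_{M\times M'}(\gamma,\gamma')=\tau_M(\gamma)\tau_{M'}(\gamma')$.

If a finite group $\Gamma$ acts isometrically on $M$, then $M/\Gamma$ is a triangulable Alexandrov space and a Riemannian orbifold. It is closed if no element of $\Gamma$ has a fixed component of codimension one. Its spectrum is that of $\Delta$ on $\Gamma$-invariant functions (see, e.g., \cite[Section 3]{Ta}). It is therefore determined by
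\begin{equation}\label{eq:trace}
\tr e^{-t\Delta_{M/\Gamma}}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\tau_M(\gamma).
\end{equation}
If $a$ is a linear isometry of a flat torus $T=\R^d/\Lambda$, then Fourier expansion gives
\begin{equation}\label{eq:torus}
\tau_T(a)=\sum_{\mu\in\Lambda^*,\ a\mu=\mu}e^{-4\pi^2|\mu|^2t}.
\end{equation}

We also fix some topological conventions. A \emph{complex} is a connected CW complex with finite skeleta, or a space of this homotopy type. Subcomplexes need not be connected. A \emph{$G$-complex} is a connected $G$-CW complex, and it is \emph{pointed} if it has a distinguished $G$-fixed vertex. Simplicial approximation of the attaching maps shows that, for finite $G$, a finite $G$-complex is $G$-homotopy equivalent to a finite simplicial one.

A map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$. A CW pair is $N$-connected if and only if, up to homotopy relative to the subcomplex, its relative cells have dimension greater than $N$. This property is preserved by pushouts and by products with arbitrary CW pairs. We will often use the \emph{gluing lemma}: a map between pushouts along cofibrations is a homotopy equivalence if it is one on each of the three pieces.

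\section{The Sunada Method with Torus Fibres}

\begin{definition}\label{def:admissible}
Let $G$ be a finite group, $W$ a finite $G$-complex and $T$ a flat torus, possibly a point. For $i=1,2$ let $H_i\subset G$ be a subgroup and $\psi_i\co H_i\to\Isom(T)$ a homomorphism. We call these data \emph{admissible} if there is a bijection $H_1\to H_2$, $h\mapsto h'$, such that
\[h'\text{ is conjugate to }h\text{ in }G\qquad\text{and}\qquad\tau_T(\psi_1(h))=\tau_T(\psi_2(h')).\]
The quotients $Z_i:=(W\times T)/H_i$ by the diagonal actions then form an \emph{admissible pair}.
\end{definition}

\begin{notations}\label{not:relation}
\begin{enumerate}[(i)]
\item For finite complexes $K,L$ we write $K\sim L$ if they are homotopy equivalent to the two members of an admissible pair. This relation is reflexive and symmetric. We denote its transitive closure by $\approx$.
\item\label{item:product} Products of admissible data are admissible. Hence $K\sim L$ and $K'\sim L'$ imply $K\times K'\sim L\times L'$, and the same holds for $\approx$.
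\item If $T$ is a point, admissibility is Sunada's condition that $H_1$ and $H_2$ be \emph{almost conjugate}. Equivalently, each $g\in G$ has the same number of fixed points on $G/H_1$ and on $G/H_2$. If in addition $W$ is pointed, we call $(W/H_1,W/H_2)$ a \emph{Sunada pair}.
\end{enumerate}
\end{notations}

The isospectrality in the next theorem comes from the usual trace proof of Sunada's theorem, as presented in \cite[Section 2]{RSW}.

\begin{theorem}\label{thm:realize}
Let $(Z_1,Z_2)$ be an admissible pair and $N\ge2$. For every sufficiently large $n$ there are isospectral $n$-dimensional Alexandrov spaces $X_1,X_2$ and maps $f_i\co X_i\to Z_i$ of each of the following kinds.
\begin{enumerate}[(a)]
\item The $X_i$ are orbifolds and the $f_i$ are homotopy equivalences.
\item The $X_i$ are closed orbifolds and the $f_i$ are $N$-connected.
\item The $X_i$ are closed manifolds and the $f_i$ induce isomorphisms on rational cohomology in degrees less than $N$.
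\end{enumerate}
In \textup{(a)} and \textup{(b)} one can arrange instead that neither $X_i$ is an orbifold.
\end{theorem}

\begin{proof}
If $G$ acts isometrically on a closed connected manifold $M$, then $(M\times T)/H_1$ and $(M\times T)/H_2$ are isospectral by \eqref{eq:trace}. It remains to choose $M$.

Assume that $W$ is simplicial and embed it in the permutation representation on its vertices. Add two copies of the regular representation and any number of trivial summands, and call the result $V$. The trivial summands serve to adjust $n$. The distance function from the polyhedron $W\subset V$ has no critical points in a punctured neighbourhood of $W$. Smoothing it invariantly, we obtain a smooth invariant function $F$ on $V$, with regular value $0$, such that $P:=\{F\le0\}$ is a compact regular neighbourhood of $W$. In particular $P$ is $G$-homotopy equivalent to $W$, so $P_i:=(P\times T)/H_i\simeq Z_i$. For $k\ge1$ put
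\[M_k:=\{(x,y)\in V\times\R^k;\ F(x)+|y|^2=0\}.\]
This is a closed connected $G$-manifold, which we give the induced metric.

(a) The involution $y\mapsto-y$ of $M_1$ commutes with $G$ and has quotient $P$. Use $M=M_1$ and the groups $H_i\times\Z/2\subset G\times\Z/2$. The quotients are homeomorphic to $P_1$ and $P_2$.

(b) Use $M=M_k$ with $k>N$. Non-trivial elements of $G$ have fixed sets of codimension at least two, so the quotients are closed. With $P_i':=(\partial P\times T)/H_i$ they are homeomorphic to
\[(P_i\times S^{k-1})\cup(P_i'\times D^k)\subset P_i\times D^k,\]
and this inclusion is $(k-1)$-connected.

(c) Embed $G$ in $U(m)$ and let $S$ be the Stiefel manifold of unitary $m$-frames in $\C^{m+N}$. It is $2N$-connected, and $G$ acts on it freely and isometrically. Use $M=M_k\times S$ with $k>N$. The projection $M\times T\to P\times T$ is $N$-connected. The claim follows because the rational cohomology of a quotient by a finite group consists of the invariant classes.

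For the last assertion, multiply both spaces by the same Alexandrov space, which preserves isospectrality. In (a) take a flat triangle with an angle not of the form $\pi/l$, $l\in\Z$. In (b) take the spherical suspension of a round $N$-sphere of radius $1/2$, which is homeomorphic to $S^{N+1}$. In both cases the product has a tangent cone which is not a finite quotient of a Euclidean space.
\end{proof}

\section{Symmetric Products}

Let $X$ be a finite pointed complex. Its symmetric products $\SP^tX:=X^t/S_t$ are nested by adding the base point. Their union $\SP X$ is the free commutative monoid on $X$ with the base point as neutral element; we write it additively. Put
\[Q_t(X):=\SP^tX/\SP^{t-1}X,\qquad Y(X):=\bigvee_{t\ge1}Q_t(X),\]
and note that $Q_1(X)=X$. We need two classical results. The theorem of Dold and Thom \cite{DT} gives
\begin{equation}\label{eq:DT}
\SP X\simeq\prod_{k\ge1}K(H_k(X;\Z),k),
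\end{equation}
and the splitting theorem of Steenrod and Dold \cite{Do} gives
\begin{equation}\label{eq:split}
\widetilde H_*(\SP X;\Z)\cong\bigoplus_{t\ge1}\widetilde H_*(Q_t(X);\Z).
\end{equation}
The following consequences are well known (compare \cite{Ka}). We include a proof.

\begin{lemma}\label{lem:conn}
Let $X$ be a finite pointed $(k-1)$-connected complex, $k\ge1$.
\begin{enumerate}[(i)]
\item For every $N$ the pair $(\SP^tX,\SP^{t-1}X)$ is $N$-connected if $t$ is large.
\item $Y(X)=X\vee Y'$ for a $k$-connected complex $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ has one vertex and that its other cells have dimensions $d_1,\ldots,d_p\ge k$. Then $\SP^tX$ arises from $\SP^{t-1}X$ by attaching the spaces $\prod_j(D^{d_j})^{t_j}/S_{t_j}$ with $\sum t_j=t$, in order of increasing dimension. Each of them is a cone, attached along its base $L$. This base is the join of the spaces
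\[L(d_j,t_j):=S^{d_jt_j-1}/S_{t_j}\qquad(t_j>0).\]

Let $s\ge2$. Splitting off the diagonal $\R^d\subset(\R^d)^s$ shows that $L(d,s)$ is the join of $S^{d-1}$ with a non-empty connected space. So it is $d$-connected. Its suspension is $Q_s(S^d)$. The homology groups of $K(\Z,d)$ are finitely generated, so \eqref{eq:DT} and \eqref{eq:split} show that the reduced homology of $L(d,s)$ in any given degree vanishes for large $s$. Hence the connectivity of $L(d,s)$ tends to infinity with $s$. Since some $t_j$ is at least $t/p$, this proves (i).

Now let $t\ge2$. If some $t_j\ge2$, then $L$ is $k$-connected. Otherwise $L$ is a sphere of dimension at least $2k-1$. In both cases $L$ is $(k-1)$-connected, so $Q_t(X)$ is $k$-connected. By (i), the wedge $Y':=\bigvee_{t\ge2}Q_t(X)$ is homotopy equivalent to a CW complex with finite skeleta.
\end{proof}

\section{Examples}

We construct three kinds of admissible pairs. The first creates and removes spheres, the second compares a complex with its symmetric product, and the third removes torsion.

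\subsection{Quotients of flat tori}

By \eqref{eq:torus}, all non-trivial rotations of a square $2$-torus have $\tau_T=1$. This is the source of a known relation between the spectra of disconnected flat $2$-orbifolds \cite[Section 6]{DR}. We use it to obtain connected examples in which a single circle appears on one side only.

\begin{proposition}\label{prop:sphere}
Let $A$ be a finite complex, $B\subset A$ a subcomplex and $k\ge2$. Glue $B\times S^k$ to $A$ along $B\times\{*\}=B$. Then
\[A\sim A\cup(B\times S^k).\]
\end{proposition}

\begin{proof}
Let $T=\C/\Z[i]$ and let $D$ be its group of linear isometries. We write the elements of $D$ as $(a,\varepsilon)\in\Z/4\times\{\pm1\}$, where $(a,1)$ is the rotation $z\mapsto i^az$ and $(a,-1)$ is the reflection $z\mapsto i^a\bar z$. Two reflections are conjugate if their first entries have the same parity. Let $G:=D^3\rtimes\Z/3$, with $\Z/3$ permuting the factors cyclically. Let $H_1=H_2=H\subset D^3$ be the group of all elements
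\[[u,v,\varepsilon]:=\big((v,\varepsilon),(2u,\varepsilon),(u+2v,\varepsilon)\big),\qquad u,v\in\Z/4,\ \varepsilon=\pm1,\]
and put
\[\psi_1[u,v,\varepsilon]:=(u,\varepsilon),\qquad\psi_2[u,v,\varepsilon]:=(v,\varepsilon).\]

We define the bijection required in Definition \ref{def:admissible} in three steps. First, send $[u,v,-1]$ to $[v,u,-1]$. These elements are conjugate in $G$, because their parity vectors $(v,0,u)$ and $(u,0,v)$ modulo $2$ agree up to a cyclic shift. Moreover $\psi_1[u,v,-1]=\psi_2[v,u,-1]$. Second, send $[0,v,1]\in\ker\psi_1$ to $[v,0,1]\in\ker\psi_2$. These are conjugate because $(0,2v,v)$ is a cyclic shift of $(v,0,2v)$. It follows that the complements of the two kernels in $\{\varepsilon=1\}$ meet each conjugacy class of $G$ equally often. Third, match these complements by any bijection preserving conjugacy classes. On them $\psi_i$ is a non-trivial rotation, so $\tau_T\circ\psi_i=1$.

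The group $D$ acts on $\Z/4$ and on $\Z/2$ by $x\mapsto a+\varepsilon x$. Hence $G$ acts on
\[\Omega:=\{1,2,3\}\times\Z/4\qquad\text{and}\qquad\Omega':=\{1,2,3\}\times\Z/2.\]
The projection $\Omega\to\Omega'$, $\omega\mapsto\omega'$, is equivariant. Each of the two sets has four $H$-orbits, and the projection matches them. Representatives $\omega$ and their stabilizers $H_\omega$ are as follows:
\[
\begin{array}{c|c|c|c}
\omega&H_\omega&\psi_1(H_\omega)&\psi_2(H_\omega)\\\hline
(1,0)&v=0&D&\{(0,\pm1)\}\\
(2,0)&u\text{ even}&\{a\text{ even}\}&D\\
(2,1)&(-1)^u=\varepsilon&\{(-1)^a=\varepsilon\}&D\\
(3,0)&u=2v&\{a\text{ even}\}&D
\end{array}
\]
If a subgroup of $D$ contains $z\mapsto-z$ and a reflection, then the quotient of $T$ by it is a disc. Indeed, the quotient by its rotations is a $2$-sphere, on which the reflection acts with fixed points and reverses the orientation. So all the quotients $T/\psi_i(H_\omega)$ are discs, except for $\omega=(1,0)$ and $i=2$, where we get an annulus. All the quotients $T/\psi_i(H_{\omega'})$ are discs. This is because $H_{\omega'}\supset H_\omega$, and in the exceptional case $H_{\omega'}=\{v\text{ even}\}$.

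Choose $y_0\in\partial D^{k-1}$. Let $U$ be the pointed $G$-complex obtained from $\Omega\times D^{k-1}$ by projecting $\Omega\times\partial D^{k-1}$ to $\Omega'\times\partial D^{k-1}$ and then collapsing $\Omega'\times\{y_0\}$ to a point. Let $R_i:=(U\times T)/H$, where $H$ acts on $T$ through $\psi_i$. This space is built from the disc $T/D$, which lies over the base point, by attaching for each of the four orbits first $\partial D^{k-1}\times T/\psi_i(H_{\omega'})$ and then $D^{k-1}\times T/\psi_i(H_\omega)$.

By the gluing lemma we may collapse each of the discs $T/\psi_i(\,\cdot\,)$ to a point and the annulus to a circle. Each orbit then contributes a wedge summand $D^{k-1}$, with one exception. The exceptional summand is $D^{k-1}\times S^1$ with the circles over $\partial D^{k-1}$ collapsed, which is $S^k$. Thus $R_1\simeq\pt$ and $R_2\simeq S^k$.

Finally let $W:=A\cup(B\times U)$, with $G$ acting trivially on $A$ and $B$. The resulting admissible pair consists of the spaces $(A\times T/D)\cup(B\times R_i)$. Since $T/D$ is contractible, these are homotopy equivalent to $A$ and to $A\cup(B\times S^k)$.
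\end{proof}

The flat orbifolds in the next proof are those of \cite[Section 3]{RSW}. We only have to bring them into the form of Definition \ref{def:admissible}.

\begin{proposition}\label{prop:circle}
$S^1\approx\pt$.
\end{proposition}

\begin{proof}
Let $T=\R^3/\Z^3$ and $W=\pt$. Let $H_1=\Z/4\times\Z/4$, and let $H_2$ be the product of the quaternion group of order $8$ with $\Z/2$. Each of these groups has three elements of order $2$ and twelve of order $4$. Embed both in $G=S_{16}$ by their regular actions. Then elements of the same order are conjugate in $G$.

There is a homomorphism $\psi_1$ from $H_1$ onto the group of four rotations about the third coordinate axis. There is a homomorphism $\psi_2$ from $H_2$ onto the four-group of half-turns about the coordinate axes. Both can be chosen with kernel $\Z/4$. By \eqref{eq:torus}, all the non-trivial rotations involved have the same $\tau_T$. So any bijection $H_1\to H_2$ which preserves orders and matches the kernels shows that the data are admissible.

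The first quotient is $S^2\times S^1$. The second is the double of a cube, hence $S^3$. Together with Proposition \ref{prop:sphere} we obtain
\[S^1\sim S^1\times S^2\sim S^3\sim\pt.\qedhere\]
\end{proof}

\subsection{Quotients of configuration spaces}

It is classical that the stabilizers of a vector and of a linear form are almost conjugate in a finite general linear group. We let this group act on a space which depends on a given complex $X$.

\begin{proposition}\label{prop:config}
Let $q\in\{2,3\}$. Let $X$ be the realization of a finite connected pointed simplicial set with a pointed action of $\F_q^\times$, and put $\bar X:=X/\F_q^\times$. For every $N$ there is a Sunada pair $(Z_1,Z_2)$ with $N$-connected maps
\[Z_1\to Y(X)\times\SP\bar X,\qquad Z_2\to\SP X\times\SP\bar X.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conn}(i) there is $t_0\geq1$ such that for $t\ge t_0$ the pairs $(\SP^t,\SP^{t-1})$ of $X$, of $\bar X$ and of $X\vee\bar X$ are $N$-connected. Put $r:=2t_0$, $V:=\F_q^{r+1}$ and $G:=\GL(V)$.

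The \emph{support} of a map $w\co V\setminus\{0\}\to X$ is the set of vectors which are not sent to the base point. Let $W$ be the space of all $\F_q^\times$-equivariant maps $w$ whose support lies in a union of $r$ linearly independent lines. It is a union of copies of $X^r$ which all contain the constant map. It is the realization of a finite simplicial set with $G$-action, hence a finite pointed $G$-complex.

Let $H_1$ be the stabilizer of a non-zero vector and $H_2$ that of a non-zero linear form. These are almost conjugate, since $g-1$ and its transpose have the same rank. We have
\[Z_1=\big(W\times(V\setminus\{0\})\big)/G,\qquad Z_2=\big(W\times(V^*\setminus\{0\})\big)/G.\]

We first determine $Z_2$. Given $(w,\varphi)$, add up the points $w(v)\in X$ for all $v$ with $\varphi(v)=1$, and the points $[w(\ell)]\in\bar X$ for all lines $\ell\subset\ker\varphi$. This defines a continuous map $Z_2\to\SP^r(X\vee\bar X)$. It is surjective because $\dim V>r$.

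It is also injective. If $(w,\varphi)$ and $(w',\varphi')$ have the same image, we can choose generators $v_j$ and $v_j'$ of the lines in the two supports such that $w(v_j)=w'(v_j')$ and $\varphi(v_j)=\varphi'(v_j')$. Since $\varphi$ and $\varphi'$ are non-zero, these independent tuples extend to bases on which the two forms still take the same values. So the two pairs lie in one orbit. By compactness, $Z_2$ is homeomorphic to $\SP^r(X\vee\bar X)$, and its inclusion into $\SP(X\vee\bar X)=\SP X\times\SP\bar X$ is $N$-connected.

Now consider a pair $(w,s)$ with $s\in V\setminus\{0\}$. There are two cases.
\begin{itemize}
\item If $s$ is not in the span of the support of $w$, then the orbit of $(w,s)$ is classified by the sum of the labels $[w(\ell)]$, which is an arbitrary point of $\SP^r\bar X$.
\item Otherwise $s=v_1+\ldots+v_t$ for a unique set of vectors of the support lying on distinct lines, and $t\ge1$. The orbit is then classified by $a=\sum w(v_j)\in\SP^tX\setminus\SP^{t-1}X$ together with the sum $b\in\SP^{r-t}\bar X$ of the labels of the remaining lines. Again $a$ and $b$ are arbitrary.
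\end{itemize}
To describe the topology, place labels on the first $r$ vectors of a basis $e_1,\ldots,e_{r+1}$. Taking $s=e_{r+1}$, or $s=e_1+\ldots+e_t$ with $1\le t\le r$, gives continuous maps
\[\chi_0\co\SP^r\bar X\to Z_1,\qquad\chi_t\co\SP^tX\times\SP^{r-t}\bar X\to Z_1.\]
If one of the first $t$ labels is the base point, then $e_1+\ldots+e_t$ is not in the span of the support. Hence $\chi_t(a,b)=\chi_0(\bar a+b)$ for $a\in\SP^{t-1}X$, where $\bar a$ is the image of $a$ in $\SP\bar X$. By the classification of orbits there are no other identifications. By compactness,
\[Z_1=\SP^r\bar X\cup\coprod_{t=1}^r\big(\SP^tX\times\SP^{r-t}\bar X\big),\]
where the $t$-th piece is attached along $\SP^{t-1}X\times\SP^{r-t}\bar X$ by $(a,b)\mapsto\bar a+b$.

With the same attaching maps form
\[J:=\SP\bar X\cup\coprod_{t\ge1}\big(\SP^tX\times\SP\bar X\big).\]
Then $J$ arises from $Z_1$ by attaching first the pair $(\SP\bar X,\SP^r\bar X)$ and then the products of pairs
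\[(\SP^tX,\SP^{t-1}X)\times(\SP\bar X,\SP^{r-t}\bar X),\qquad t\ge1,\]
where $\SP^{r-t}\bar X$ is empty for $t>r$. The first factor is $N$-connected if $t\ge t_0$, and the second if $t<t_0$. So $Z_1\subset J$ is $N$-connected.

The space $Y(X)\times\SP\bar X$ is glued from the same pieces as $J$, but by the maps $(a,b)\mapsto b$. The shear maps $(a,b)\mapsto(a,\bar a+b)$ intertwine the two systems of attaching maps. They are bijective on the homotopy groups of $\SP^tX\times\SP\bar X$ and of $\SP^{t-1}X\times\SP\bar X$, because $\SP\bar X$ is a connected monoid. The gluing lemma gives $J\simeq Y(X)\times\SP\bar X$.
\end{proof}

\begin{remark}
Take $q=2$ and apply Theorem \ref{thm:realize}(b). For every finitely presented group $\pi$ this already gives isospectral closed orbifolds whose underlying spaces have fundamental groups $\pi\times\pi^{\mathrm{ab}}$ and $\pi^{\mathrm{ab}}\times\pi^{\mathrm{ab}}$.
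\end{remark}

\subsection{Quotients with torsion}

As in \cite{BP1,BP2}, we detect torsion through the $G$-module structure of homology. Here one of the two quotients has to lose it completely.

\begin{proposition}\label{prop:torsion}
Let $m\ge2$ and $k\ge1$. There are $k$-connected complexes $E_1,E_2$ such that for every $N$ there is a Sunada pair $(Z_1,Z_2)$ with $N$-connected maps
\[Z_1\to K(\Z/m,k)\times E_1,\qquad Z_2\to E_2.\]
\end{proposition}

\begin{proof}
Let $U=(\Z/m)^3$ and $G=\GL(U)$. Let $H_1$ be the stabilizer of the first coordinate function and $H_2$ the stabilizer of $e_1$. Then $G/H_1$ and $G/H_2$ are the sets of elements of order $m$ in the dual of $U$ and in $U$. By the Smith normal form, $g-1$ and its transpose have isomorphic kernels. So $H_1$ and $H_2$ are almost conjugate.

The group $H_1$ contains the elementary maps $e_1\mapsto e_1+e_2$ and $e_1\mapsto e_1+e_3$. The group $H_2$ contains $e_2\mapsto e_2+e_1$, $e_2\mapsto e_2+e_3$ and $e_3\mapsto e_3+e_2$. So the groups of coinvariants are
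\[U_{H_1}\cong\Z/m,\qquad U_{H_2}=0.\]

Choose a presentation $F_1\to F_0\to U\to0$ by finitely generated free $\Z G$-modules. Attach free orbits of $k$-cells and $(k+1)$-cells to a point so that $F_1\to F_0$ is the reduced cellular chain complex of the resulting $G$-complex $W$. Then $W/H_i$ is $(k-1)$-connected and $H_k(W/H_i;\Z)=U_{H_i}$. By \eqref{eq:DT},
\[\SP(W/H_1)\simeq K(\Z/m,k)\times E_1,\qquad\SP(W/H_2)\simeq E_2\]
with $E_1$ and $E_2$ both $k$-connected.

Replace $W$ by a simplicial model, so that $W^r$ is a finite pointed $G\wr S_r$-complex. The subgroups $H_i\wr S_r$ are almost conjugate. Indeed, the number of fixed points of an element on $(G/H_i)^r$ is the product of the numbers of fixed points of its cycle products on $G/H_i$. So the spaces
\[Z_i:=W^r/(H_i\wr S_r)=\SP^r(W/H_i)\]
form a Sunada pair. For large $r$ the claim follows from Lemma \ref{lem:conn}(i).
\end{proof}

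\section{Inaudibility}

\subsection{General theory}

The last two propositions control homotopy types only in a range of degrees. To return to finite complexes we use a theorem of Whitehead \cite{Wh}, whose short proof we recall.

\begin{lemma}\label{lem:whitehead}
Let $N\ge2$ and let $f\co K\to L$ be a map of finite complexes of dimension at most $N$ which is bijective on $\pi_i$ for $i<N$. Then $K$ and $L$ become homotopy equivalent after forming the wedge of each with finitely many $N$-spheres. In particular $K\approx L$.
\end{lemma}

\begin{proof}
Let $C_*$ be the mapping cone of the chain map induced by $f$ on universal covers. It is a complex of finitely generated free $\Z\pi_1(K)$-modules in degrees $0,\ldots,N+1$, and it is exact below degree $N$. So $\pi_N(f)=H_N(C_*)$ is a finitely generated module, and it is a quotient of $\pi_N(L)$. By adding finitely many $N$-spheres to $K$ we can therefore make $f$ $N$-connected.

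Now $\pi_{N+1}(f)=H_{N+1}(C_*)$ is the only homology of $C_*$, so it is finitely generated and stably free. Adding further spheres, mapped to the base point, makes it free. Let $\alpha_1,\ldots,\alpha_p\in\pi_N(K)$ be the boundaries of a basis. Their Hurewicz images form a basis of the kernel of $H_N(\widetilde K)\to H_N(\widetilde L)$.

Since $\dim L\le N$, the map $f$ has a right homotopy inverse $s$. The map
\[(s,\alpha_1,\ldots,\alpha_p)\co L\vee\textstyle\bigvee_p S^N\to K\]
is bijective on $\pi_1$ and on the homology of universal covers, so it is a homotopy equivalence. The last assertion follows from Proposition \ref{prop:sphere} with $B=\pt$.
\end{proof}

Fix $N\ge2$. For a complex $Z$ let $[Z]$ be the $\approx$-class of its $N$-skeleton $Z^{(N)}$. By Lemma \ref{lem:whitehead} and cellular approximation, $[Z]=[Z']$ whenever there is an $N$-connected map $Z\to Z'$. In particular $[Z]$ depends only on the homotopy type of $Z$.

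\begin{definition}
Given a complex $A$, a subcomplex $B$ and a pointed complex $Z$, put
\[A\langle Z\rangle:=A\cup(B\times Z),\]
glued along $B\times\{*\}=B$. We write $Z\equiv Z'$ if $[A\langle Z\rangle]=[A\langle Z'\rangle]$ for all such pairs $(A,B)$.
\end{definition}

\begin{lemma}\label{lem:rules}
The equivalence relation $\equiv$ has the following properties.
\begin{enumerate}[(i)]
\item If there is an $N$-connected map $Z\to Z'$, then $Z\equiv Z'$.
\item If $Z\equiv Z'$, then $Z\vee U\equiv Z'\vee U$ and $Z\times U\equiv Z'\times U$ for every pointed complex $U$.
\item The members of a Sunada pair are equivalent.
\item $S^k\equiv\pt$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the map is pointed. The induced map $A\langle Z\rangle\to A\langle Z'\rangle$ is then $N$-connected.

(ii) Apply the definition to the pairs $(A\langle U\rangle,B)$ and $(A\langle U\rangle,B\times U)$.

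(iii) If $W$ is a finite pointed $G$-complex, then $A\langle W\rangle^{(N)}$ is a finite $G$-complex. Its quotient by $H_i$ is $A\langle W/H_i\rangle^{(N)}$.

(iv) We have $A\langle S^k\rangle^{(N)}=A^{(N)}\cup(B^{(N-k)}\times S^k)$, so Proposition \ref{prop:sphere} applies.
\end{proof}

\subsection{The inaudibility of homotopy invariants}

\begin{proposition}\label{prop:main}
Every finite complex $K$ satisfies $K\approx\pt$.
\end{proposition}

\begin{proof}
Let $b$ be the first Betti number of $K$ and fix $N\ge\dim K+2b+2$. Consider the statement
\begin{equation}\tag{$*_k$}
\text{every $k$-connected complex $Z$ satisfies $Z\equiv\pt$.}
\end{equation}
It holds for $k=N$ by Lemma \ref{lem:rules}(i). We use the rules of that lemma freely from now on.

Suppose that $(*_k)$ holds for some $k$ with $1\le k\le N$. Let $X$ be a finite $(k-1)$-connected complex, and let $c$ be the rank of $H_k(X;\Z)$. Proposition \ref{prop:torsion} gives
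\[K(\Z/m,k)\equiv K(\Z/m,k)\times E_1\equiv E_2\equiv\pt\qquad\text{for all }m\ge2.\]
By \eqref{eq:DT} it follows that $\SP X\equiv K(\Z,k)^c$. By Lemma \ref{lem:conn}(ii) we have $Y(X)\equiv X$. Proposition \ref{prop:config} with $q=2$, where $\bar X=X$, therefore gives
\begin{equation}\label{eq:key}
X\times K(\Z,k)^c\equiv K(\Z,k)^{2c}.
\end{equation}

Next apply Proposition \ref{prop:config} with $q=3$ to the sphere $S^k$, on which $\F_3^\times$ acts by a reflection. The quotient is a disc, whose infinite symmetric product is contractible. Hence
\[K(\Z,k)\simeq\SP S^k\equiv Y(S^k)\equiv S^k.\]
If $k\ge2$, then $K(\Z,k)\equiv\pt$ by Lemma \ref{lem:rules}(iv), and \eqref{eq:key} becomes $X\equiv\pt$. Every $(k-1)$-connected complex is equivalent to its $N$-skeleton, which is finite and $(k-1)$-connected. So $(*_{k-1})$ holds.

By descending induction $(*_1)$ holds, and we may use \eqref{eq:key} with $k=1$ and $X=K$. Taking $A=B=\pt$ in the definition of $\equiv$, we obtain
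\[[K\times(S^1)^b]=[(S^1)^{2b}].\]
Both complexes have dimension at most $N$, so $K\times(S^1)^b\approx(S^1)^{2b}$. Proposition \ref{prop:circle} and Remark \ref{not:relation}(\ref{item:product}) now give
\[K\approx K\times(S^1)^b\approx(S^1)^{2b}\approx\pt.\qedhere\]
\end{proof}

\begin{proof}[Proof of the Theorem]
(i) By Proposition \ref{prop:main} there is a chain $K=L_0\sim L_1\sim\ldots\sim L_r=L$. Apply Theorem \ref{thm:realize}(a) to each step, with the same large $n$. Isospectral spaces have the same volume, so we can rescale each pair to volume one.

(ii) For each $j$ choose a chain $K_j=L_0\sim L_1\sim\ldots\sim L_r=\pt$, and put $E_j:=L_1\times\ldots\times L_r$. Multiplying all the steps of the chain gives
\[K_j\times E_j\simeq L_0\times\ldots\times L_{r-1}\sim L_1\times\ldots\times L_r=E_j.\]
By Theorem \ref{thm:realize}(a) there are isospectral spaces $X_j\simeq K_j\times E_j$ and $X_j'\simeq E_j$. The $m$ products $X_j\times\prod_{l\ne j}X_l'$ are mutually isospectral. They are homotopy equivalent to $K_j\times E$, where $E:=E_1\times\ldots\times E_m$. Dimension, volume and the type of singularities are adjusted as before.
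\end{proof}

\begin{proof}[Proof of the Corollary]
Apply part (b), respectively part (c), of Theorem \ref{thm:realize} with $N+1$ in place of $N$. It shows that $I(K)=I(L)$ whenever $K\sim L$. By Proposition \ref{prop:main}, $I$ is constant.
\end{proof}

\end{document}
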